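# Short proofs of the metric distortion bounds for deterministic tournament rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charikar, Ramakrishnan, Tan and Wang proved that the optimal metric distortion of deterministic tournament rules lies between 3.1128 and 3.9312. We give a short, self-contained proof. The upper bound comes from a greedy elimination rule and one application of the triangle inequality. The lower bound comes from one profile with five rankings and three exchanges. The same two lemmas also yield the best known bounds, 3.1828 and $1+2\sqrt2$, due to Lin and Wang. Their lower bound uses 17 candidates and a computer. Ours uses nine candidates and can be checked by hand.

## 1. Introduction

Finitely many voters rank a finite set $C$ of candidates. We write $a\succ_v b$ if voter $v$ ranks $a$ above $b$, and $a\succeq_v b$ if $a\succ_v b$ or $a=b$. A pseudometric $d$ on the voters and candidates is *consistent* with the profile if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. The social cost of a candidate is $\mathrm{SC}(c)=\sum_v d(v,c)$.

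For $a\ne b$, let $s(a,b)$ be the fraction of voters with $a\succ_v b$. Put $s(a,a)=\frac12$, so that $s(a,b)+s(b,a)=1$ always holds. A *deterministic tournament rule* chooses a winner $w$ from the *tournament* $s$ alone. Its *distortion* is the least $\alpha$ such that $\mathrm{SC}(w)\le\alpha\min_o \mathrm{SC}(o)$ for every profile and every consistent $d$.

We reprove the main theorem of Charikar, Ramakrishnan, Tan and Wang [3, Theorem 1.1]. Their separate results on $k$-wise comparisons are not treated here.

**Theorem 1.** *Some deterministic tournament rule has distortion at most $3.9312$. Every deterministic tournament rule has distortion at least $3.1128$, even with five candidates.*

### Previous results and proofs

Anshelevich et al. [1] proved the lower bound 3 and the upper bound 5. Munagala and Wang [7] lowered the upper bound to $2+\sqrt5$.

The upper bound in [3] starts from the characterization of worst-case metrics as "biased metrics" [2, 4]. It derives a partition condition by rearranging an integral, and specializes that condition to local patterns in the tournament. It then defines a two-parameter "unblanketed set" and proves it nonempty by constructing one cycle from another.

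The lower bound in [3] lists five profiles, with 36 numerically weighted rankings in total. Each profile must be checked against the same tournament.

The best bounds I know of are $3.1828$ and $1+2\sqrt2\approx3.8284$, due to Lin and Wang [5]. Their upper bound uses the partition condition and the two cycles of [3], and adds reachability graphs and an analysis of three configurations. Their lower bound is computer-assisted and has 17 candidates, with one profile for each.

### What is new

The constants are not new. The contributions are the following.

1. **Upper bound (Section 2).** We eliminate candidates greedily, in the order of a Copeland-type score. This needs no reduction to worst-case metrics, no local patterns, no existence lemma and no cycles.
2. **Lower bound (Section 3).** All the required profiles come from a single one, by exchanges that visibly preserve the tournament. The tournament matrix is never computed, and the verification is exact.
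3. **The best known constants (Section 4).** A counting argument gives $1+2\sqrt2$, and a new nine-candidate profile gives $3.1828$. This section is not needed for Theorem 1.

No outside result is used, but several ideas are borrowed. The elimination procedure is that of Random Consensus Builder [4], with a score order in place of a random voter's ranking. A Copeland-type score is used in [3] to recover the bound $2+\sqrt5$. Lemma 2 is a special case of the partition condition of [3]; we prove it directly, using level sets as in [4]. Lemma 3 is the biased metric construction of [2]. The profile in Section 3 is an integer version of one of the five in [3], and we use the same vectors $x$ as [3].

## 2. The upper bound

Fix $\lambda\in(1,\frac32)$. For each candidate $c$, put
$$N(c)=\{a\in C: s(a,c)>\lambda-1\}.$$
These sets are computed once, in the full election. Note that $c\in N(c)$.

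> **The rule.** While candidates remain, choose as *pivot* a remaining candidate $k$ with the largest $|N(k)|$, breaking ties in a fixed order. Delete $k$ and every remaining $c$ with $s(k,c)\ge1/\lambda$. The last pivot wins.

Say that $k$ *dominates* $w$ *at level* $t$ if there is a partition $C=I\sqcup J$ with $k\in I$ and $w\in J$ such that
$$s(c,w)>\lambda t\quad\text{for all }c\in I,\qquad\qquad s(c,k)\le t\quad\text{for all }c\in J.\tag{1}$$

**Lemma 2.** *Let $d$ be consistent, and suppose that $\mathrm{SC}(w)>(1+2\lambda)\,\mathrm{SC}(o)$. If $k=o$ or $s(k,o)\ge1/\lambda$, then $k$ dominates $w$ at some level.*

*Proof.* Put $x_c=d(o,c)$. For each voter $v$, let
$$A_v=\max\{x_a: a\succeq_v k\},\qquad B_v=\min\{x_b: w\succeq_v b\}.$$
Whenever $a\succeq_v b$, the triangle inequality gives
$$x_a-d(v,o)\le d(v,a)\le d(v,b)\le x_b+d(v,o).\tag{2}$$
Taking $a=w$ gives $B_v\ge d(v,w)-d(v,o)$. Next let $a$ attain $A_v$, and take $b=o$ if $k\succ_v o$ and $b=k$ otherwise. Then (2) gives
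$$2d(v,o)\ge A_v-x_k+x_k\mathbf 1[k\succ_v o].$$
Average over a uniformly random voter. Since $x_k=0$ or $\lambda s(k,o)\ge1$, we get
$$\mathbb E[B_v]\ \ge\ \mathbb E[d(v,w)-d(v,o)]\ >\ \lambda\,\mathbb E[2d(v,o)]\ \ge\ \lambda\,\mathbb E[A_v-x_k]+x_k.$$
As $A_v\ge x_k$ for every $v$, it follows that
$$\int_{x_k}^\infty\Pr[B_v>\theta]\,d\theta\ \ge\ \mathbb E[B_v-x_k]\ >\ \lambda\,\mathbb E[A_v-x_k]\ =\ \lambda\int_{x_k}^\infty\Pr[A_v>\theta]\,d\theta.$$
So some $\theta\ge x_k$ satisfies $\Pr[B_v>\theta]>\lambda t$, where $t=\Pr[A_v>\theta]$.

Let $I=\{c:x_c\le\theta\}$ and $J=C\setminus I$. Then $k\in I$. Also $w\in J$, because $x_w\ge B_v>\theta$ for some $v$. If $c\in I$, every voter with $B_v>\theta$ prefers $c$ to $w$. If $c\in J$, every voter who prefers $c$ to $k$ has $A_v>\theta$. This proves (1). ∎

**Proof of the upper bound in Theorem 1.** Assume that $\lambda^{-2}\le\lambda-1$. This holds for $\lambda=1.4656$, and with equality for the value $\lambda=1.46557\ldots$ used in [3]. We show that the rule has distortion at most $1+2\lambda$.

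Let $w$ be the winner, and suppose that $\mathrm{SC}(w)>(1+2\lambda)\mathrm{SC}(o)$. Let $k$ be the pivot of the round in which $o$ was deleted. By Lemma 2, $k$ dominates $w$ at some level $t$. In particular $k\ne w$, so $w$ survived that round and $s(k,w)<1/\lambda$.

Taking $c=k$ and $c=w$ in (1) gives $\lambda t<s(k,w)<1/\lambda$ and $t\ge s(w,k)>1-1/\lambda$. Hence
$$t<\lambda^{-2}\qquad\text{and}\qquad\lambda t>\lambda-1.\tag{3}$$
By the choice of $\lambda$, we have $t\le\lambda-1<\lambda t$. So (1) shows that no member of $J$ lies in $N(k)$, and that every member of $I$ lies in $N(w)$. Since also $w\in N(w)\setminus I$,
$$N(k)\subseteq I\subsetneq N(w).\tag{4}$$
This contradicts the choice of $k$ as pivot while $w$ remained. ∎

## 3. The lower bound

It suffices to find one tournament such that every candidate $w$ is expensive in *some* profile with that tournament, under *some* consistent pseudometric.

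**Lemma 3.** *Fix a profile, candidates $o\ne w$, and numbers $x_c\ge0$ with $x_o=0$. Put*
$$D_v=\max\{x_a-x_b:a\succeq_v b\},\qquad B_v(c)=\min\{x_b:c\succeq_v b\}.$$
*If $\sum_v D_v>0$, then some consistent pseudometric has*
$$\frac{\mathrm{SC}(w)}{\mathrm{SC}(o)}=1+2\rho,\qquad\text{where}\quad\rho=\frac{\sum_vB_v(w)}{\sum_vD_v}.$$

*Proof.* Set $d(v,c)=D_v/2+B_v(c)$. This is nondecreasing down $v$'s ranking. It gives the stated ratio because $B_v(o)=0$.

We have $x_c-D_v\le B_v(c)\le x_c$. Hence, for all voters $u,v$ and candidates $c,c'$,
$$d(v,c)\le \frac{D_v}2+x_c\le\frac{D_v}2+\frac{D_u}2+d(u,c)\le d(v,c')+d(u,c')+d(u,c).$$
Thus, in the complete bipartite graph with these edge lengths, any three consecutive edges of a path can be replaced by one edge that is no longer. The shortest-path pseudometric therefore extends $d$. ∎

In the special case where $x_c=1$ for all $c\ne o$, the lemma gives
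$$\rho=\frac{\#\{\text{voters who prefer }o\text{ to }w\}}{\#\{\text{voters who do not rank }o\text{ first}\}}.\tag{5}$$

Suppose that one voter ranks a block $X$ of candidates immediately above a block $Y$, and another voter ranks $Y$ immediately above $X$. An *exchange* swaps the two blocks in both rankings. The two changes cancel, so the tournament is unchanged.

**Proof of the lower bound in Theorem 1.** Take the following profile of 16475 voters on the candidates $0,\dots,4$. Rankings are listed best first.

| ranking | 01234 | 10234 | 23401 | 34120 | 42301 |
|---|---|---|---|---|---|
| voters | 5249 | 1226 | 1295 | 4685 | 4020 |

Let $w$ be the candidate that the rule chooses on its tournament.

If $w=0$, take $o=4$ and $(x_0,\dots,x_4)=(2,2,1,1,0)$. On the five rankings, $B_v(0)$ equals $0,0,2,2,2$ and $D_v$ equals $2,2,1,1,0$. So $\rho=20000/18930$.

If $w\ne0$, take $o=w-1$ and perform the exchanges in the table below. Each exchange gives $o$ one more first place, and the rule still chooses $w$. Then apply (5).

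| $w$ | blocks exchanged | number of exchanges | first places of $o$ afterwards | $\rho$ |
|---|---|---|---|---|
| 1 | $[1][0]234$ and $234[0][1]$ | 1226 | 6475 | $10564/10000$ |
| 2 | $[0][12]34$ and $34[12][0]$ | 4685 | 5911 | $11160/10564$ |
| 3 | $[4][23]01$ and $01[23][4]$ | 4020 | 5315 | $11790/11160$ |
| 4 | none | 0 | 4685 | $12455/11790$ |

In all five cases $\rho\ge1.0564$, so the distortion is at least $3.1128$. ∎

This completes the proof of Theorem 1.

*Remark.* The unrounded constant of [3] follows in the same way. Put $n=(1+\lambda^2+\lambda^3)/2$, and use multiplicities proportional to
$$n-1+\lambda-\lambda^3,\qquad\lambda^3-\lambda,\qquad\lambda^4-\lambda^2,\qquad n-\lambda^3,\qquad n-\lambda^4.$$
Let the three kinds of exchange use all voters with the second, fourth and fifth ranking, respectively. Then $\rho=\lambda$ for $w\neq 0$, and $\rho=2/(n-1+\lambda^4)$ for $w=0$. These agree at the root $\lambda\approx1.056439$ of $2\lambda^5+\lambda^4+\lambda^3-\lambda-4$. Approaching this root through rationals gives $3.11287\ldots$.

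## 4. The best known constants

### 4.1 The upper bound $1+2\sqrt2$

Only the choice of pivot changes. The counting argument below replaces the "cyclic expansion" analysis of [5], which uses a similar shift of indices.

**Theorem 4** (Lin and Wang [5]). *Some deterministic tournament rule has distortion at most $1+2\sqrt2$.*

*Proof.* Let $\lambda=\sqrt2$ and $\gamma=\lambda-1$, so that $\lambda\gamma=1-\gamma$. Draw an arc $k\to w$ if $s(k,w)<1/\lambda$ and $k$ dominates $w$ at some level. This digraph depends only on $s$. We claim that it is acyclic.

Given the claim, run the rule of Section 2, always choosing a pivot with no arc to a remaining candidate. Suppose the winner $w$ had $\mathrm{SC}(w)>(1+2\lambda)\mathrm{SC}(o)$. Exactly as before, Lemma 2 would give an arc to $w$ from the pivot that deleted $o$, a contradiction.

To prove the claim, suppose there is a cycle. Fix a level $t$ and a partition for each of its arcs. Every arc satisfies (3), so $t<\frac12$. Call an arc *low* if $t\le\gamma$, and *high* otherwise. Low arcs satisfy (4), so not all arcs are low. List the high arcs in cyclic order as $k_i\to w_i$ for $i\in\mathbb Z_h$. Applying (4) to the low arcs between them gives
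$$N(w_{i-1})\subseteq N(k_i).$$

Suppose that $s(k_i,k_j)\ge\frac12$, and apply (1) to the arc $k_j\to w_j$. Its level satisfies $\gamma<t<\frac12$. Hence $k_i\in I$, and $s(k_i,w_j)>\lambda\gamma=1-\gamma$. So $w_j\notin N(k_i)$, and therefore $w_j\notin N(w_{i-1})$. As $\gamma<\frac12$, we have shown that
$$s(k_i,k_j)\ge\tfrac12\quad\Longrightarrow\quad s(w_j,w_{i-1})<\tfrac12 .$$
Now recall that $s(a,b)+s(b,a)=1$ for all $a,b$. The left side therefore holds for more than half of the $h^2$ pairs $(i,j)$. The right side holds for fewer than half, since $(j,i-1)$ also ranges over $\mathbb Z_h^2$. This is a contradiction. ∎

### 4.2 The lower bound 3.1828 with nine candidates

**Theorem 5.** *Every deterministic tournament rule has distortion at least $3.1828$, even with nine candidates.*

*Proof.* The candidates are $a_i,b_i,c_i$ for $i\in\mathbb Z_3$. Take the following voters.

| | ranking | voters |
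|---|---|---|
| $R_1$ | $c_0\ c_1\ b_2\ c_2\ a_0\ b_0\ a_1\ b_1\ a_2$ | $p$ |
| $R_2$ | $b_0\ c_2\ c_0\ b_1\ c_1\ a_2\ b_2\ a_0\ a_1$ | $p$ |
| $R_3$ | $a_1\ a_2\ b_1\ a_0\ b_2\ c_1\ c_2\ b_0\ c_0$ | $p$ |
| $R_4$ | $c_0\ c_1\ [b_2c_2]\ [a_0b_0]\ a_2\ [a_1b_1]$ | $q$ |
| $R_5$ | $[b_0c_0]\ [b_1c_1]\ [a_2b_2]\ c_2\ a_0\ a_1$ | $q$ |
| $R_6$ | $[b_0c_0]\ [b_1c_1]\ [b_2c_2]\ a_0\ a_2\ a_1$ | $r$ |

For each voter of type $R_4$, $R_5$ or $R_6$, add a *mirror* voter. Her ranking is the reverse, except that each bracketed pair keeps its internal order. This is McGarvey's device [6]. Every mirror voter ranks $a_1$ first.

*The tournament is invariant under the shift $i\mapsto i+1$.* A voter and her mirror cancel on all pairs except the bracketed ones. For every $i$, the pair $a_ib_i$ is bracketed for $q$ voters in the table, and $b_ic_i$ for $q+r$. So this part of the profile has an invariant tournament.

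For $R_1,R_2,R_3$, the next table covers all 36 pairs of candidates. Each listed preference holds in exactly two of the three rankings, which proves invariance. The entries give the index of the dissenting ranking for $i=0,1,2$.

| preference | dissent | preference | dissent |
|---|---|---|---|
| $a_i\succ a_{i+1}$ | 3, 2, 1 | $b_i\succ c_i$ | 1, 1, 2 |
| $a_i\succ b_i$ | 2, 2, 1 | $c_i\succ a_j$ (each $j$) | 3, 3, 3 |
| $b_i\succ a_{i+1}$ | 3, 3, 3 | $c_i\succ b_{i+1}$ | 3, 3, 2 |
| $b_i\succ a_{i+2}$ | 3, 1, 3 | $c_i\succ b_{i+2}$ | 3, 2, 3 |
| $b_i\succ b_{i+1}$ | 3, 1, 2 | $c_i\succ c_{i+1}$ | 3, 2, 1 |

Shifting the indices in the profile therefore gives another profile with the same tournament. So it suffices to treat one winner from each orbit. Put $m=2p+2q+r$.

- **$w=b_1$, $o=a_1$.** Exactly $m+q$ voters prefer $a_1$ to $b_1$, and exactly $m$ do not rank $a_1$ first. By (5), $\rho=(m+q)/m$.
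- **$w=c_0$, $o=b_0$.** Exactly $m+q+r$ voters prefer $b_0$ to $c_0$, and exactly $m+q$ do not rank $b_0$ first. By (5), $\rho=(m+q+r)/(m+q)$.
- **$w=a_1$, $o=c_0$.** Let $x$ equal $0$ at $c_0$, $2$ at $a_1,b_1,a_2$, and $1$ elsewhere. The pair $(B_v(a_1),D_v)$ is $(2,0)$ for $R_1,R_4$, and $(2,1)$ for $R_2,R_5,R_6$. It is $(0,2)$ for $R_3$ and the mirror voters. By Lemma 3, $\rho=2m/(3p+5q+3r)$.

For $(p,q,r)=(3587,914,998)$, the three ratios are
$$\frac{10914}{10000},\qquad\frac{11912}{10914},\qquad\frac{20000}{18325}.$$
Each is at least $1.0914$, so the distortion is at least $3.1828$. ∎

The choice $(p,q,r)=(4,1,1)$ has only 18 voters and gives the ratios $12/11$, $13/12$ and $11/10$. It already proves the lower bound $19/6>3.1128$.
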